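\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Sm}{{\mathcal S}}
\newcommand\End{\operatorname{End}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Exotic smooth structures on noncommutative two-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\theta$ be any irrational number. We construct continuum many pairwise nonisomorphic smooth subalgebras of the rotation algebra $A_\theta$. Each of them is the smooth crossed product by a minimal diffeomorphism of $S^1\times S^2$, twisted by a line bundle, and with respect to the Lebesgue measure it generates a factor of type III$_1$. Thus exotic smooth structures exist also for Diophantine $\theta$, the case left as an open question by Connes and Khalkhali. We also show that the twist is necessary: the circle is the only closed connected manifold admitting a diffeomorphism with ordinary crossed product $A_\theta$.
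\end{abstract}

\maketitle

\section*{Introduction}

Our aim in this note is to construct exotic smooth structures on the noncommutative torus $A_\theta$ without any arithmetic assumption on the irrational number $\theta$. For suitable Liouville numbers the phenomenon goes back to the theory of circle diffeomorphisms. If $f$ is such a diffeomorphism with rotation number $\theta$, then $C(S^1)\rtimes_f\Z\cong A_\theta$ by Denjoy's theorem. But the conjugacy with the rotation can be singular~\cite{Ar}, and $L^\infty(S^1)\rtimes_f\Z$ can even be of type III~\cite{Kat}. Connes and Khalkhali~\cite{CK} take this as evidence of an exotic smooth structure on $A_\theta$. For Diophantine $\theta$ the theorem of Herman and Yoccoz~\cite{He,Yo} rules out such examples, and the analysis of smooth structures in this case is singled out in~\cite{CK} as an open question.

One has to agree on what counts as a smooth structure, since dense Fr\'echet subalgebras are plentiful. We stay close to the examples above. The algebra should be the Schwartz crossed product by a single diffeomorphism of a closed manifold, possibly twisted by a Hermitian line bundle. It is then a nuclear Fr\'echet algebra closed under holomorphic functional calculus, and the Lebesgue measure class attaches a von Neumann algebra to it.

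We first show that without the twist nothing new appears: the manifold must be a circle, so for Diophantine $\theta$ we only get the standard structure. With the twist the situation is very different. For every irrational $\theta$ we obtain continuum many pairwise nonisomorphic smooth structures on $A_\theta$, all coming from the same line bundle on $S^1\times S^2$ and all of type III$_1$ (Theorem~\ref{tmain}). The line bundle hides the sphere from K-theory, and rotations of the sphere provide the freedom that in the Liouville case comes from rational approximations of $\theta$. The question in~\cite{CK} is informal, and our answer concerns the class just described. We do not decide whether for Diophantine $\theta$ there is an exotic structure that is two-dimensional in some abstract sense.

Different minimal diffeomorphisms with the same C$^*$-algebra were studied by Phillips~\cite{Ph}, and for odd spheres the smooth crossed products were told apart by Liu~\cite{Liu} using cyclic cohomology. Crossed products twisted by line bundles are a particular case of the construction in~\cite{AEE}; for their classification see~\cite{AA}. That $A_\theta$ has presentations of higher dimension can already be seen from~\cite{BCHL}, where the algebras $A_\theta\rtimes_T\Z$ for $T\in SL_2(\Z)$ are classified: for $\Tr T=3$ one gets $A_\theta$ again. Our diffeomorphisms are produced by the conjugation method of Anosov and Katok~\cite{AK}, in the Baire category form of Fathi and Herman~\cite{FH}. Uniquely ergodic $SO(3)$-cocycles over Diophantine rotations were found by Eliasson~\cite{El}. To distinguish the smooth algebras we use a growth invariant in the spirit of Voiculescu's approximation entropy~\cite{Vo} and Kerr's metric dimension~\cite{Kerr}.

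\bigskip

\section{Diffeomorphisms}

Throughout the paper $\theta\in(0,1)$ is irrational, $\T=\R/\Z$, and manifolds and diffeomorphisms are of class $C^\infty$. Let $f$ be a diffeomorphism of a closed connected manifold $M$. Denote by $u\in C(M)\rtimes_f\Z$ the canonical unitary, so $uhu^*=h\circ f$ for $h\in C(M)$. The diffeomorphism is called tempered if, for every $r$, the derivatives of $f^l$ of order $\le r$ grow at most polynomially in $|l|$. In this case the series $a=\sum_{l\in\Z}a_lu^l$ such that
\begin{equation}\label{enorm}
\|a\|_{(r)}=\sum_l(1+|l|)^r\|a_l\|_{C^r}<\infty\ \ \text{for all}\ \ r\in\N
\end{equation}
form a nuclear Fr\'echet $*$-algebra $\Sm(M,f)$. This algebra, as well as every matrix algebra over it, is closed under holomorphic functional calculus in its C$^*$-completion~\cite{Sch}, see also~\cite{Ph}. The rotation of $\T$ by $\theta$ gives the standard smooth subalgebra $\A_\theta\subset A_\theta$.

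We need a topological observation.

\begin{lemma}\label{lor}
A closed connected manifold $Y$ with torsion-free complex K-theory is orientable.
\end{lemma}

\begin{proof}
Assume $w_1(Y)\ne0$, and let $\ell$ be the complexified orientation line bundle. The class $[\ell]-1$ has zero Chern character, so it is torsion, hence zero. Therefore $c_1(\ell)=0$. As $c_1(\ell)$ is the integral Bockstein of $w_1(Y)$, the class $w_1(Y)$ is the reduction of an integral class, which we can take to be primitive. Let $\tilde Y$ be the corresponding connected infinite cyclic cover and $t$ be a generator of its deck group.

The reduced K-homology $F=\tilde K_0(\tilde Y)\oplus K_1(\tilde Y)$ is a finitely generated $\Z[t,t^{-1}]$-module by the Atiyah--Hirzebruch spectral sequence. By the Wang sequence, $F/(t-1)F$ embeds into $K_*(Y)$, which is torsion-free by the universal coefficient theorem. Thus, if $r_\pm$ is the rank of the abelian group $F/(t\mp1)F$, then
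$$
r_-\le\dim_{\Z/2}F/(2,t+1)F=\dim_{\Z/2}F/(2,t-1)F=r_+.
$$
Let $r_0$ be the rank of $F\otimes\Q=\tilde H_*(\tilde Y;\Q)$ over $\Q[t,t^{-1}]$. The kernel of $t\mp1$ on this module has dimension $r_\pm-r_0$. Taking into account $H_0(\tilde Y;\Q)=\Q$, we see from the Wang sequences that the total dimension of $H_*(Y;\Q)$ is $2+2r_+-r_0$, while that of the rational homology twisted by the orientation character is $2r_--r_0$. These numbers are equal by Poincar\'e duality, which contradicts $r_-\le r_+$.
\end{proof}

\begin{theorem}\label{tcircle}
If $f$ is a diffeomorphism of a closed connected manifold $M$ and $C(M)\rtimes_f\Z\cong A_\theta$, then $M$ is a circle.
\end{theorem}

\begin{proof}
The trace comes from an $f$-invariant measure. By a result of Exel~\cite{Ex}, its range on $K_0$ consists, modulo $\Z$, of the rotation numbers of the $f$-invariant classes in $H^1(M;\Z)$. Since this range is $\Z+\theta\Z$, there is a nonzero invariant class. Hence the mapping torus $Y$ of $f$ has first Betti number $b_1\ge2$.

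By Connes' Thom isomorphism~\cite{C} we have $K^*(Y)\cong K_{*+1}(A_\theta)$, so $K^0(Y)\oplus K^1(Y)\cong\Z^4$. Thus the Betti numbers of $Y$ add up to $4$, and $Y$ is orientable by Lemma~\ref{lor}. If $m=\dim M>1$, then Poincar\'e duality gives $b_0+b_1+b_m+b_{m+1}\ge6$, which is impossible.
\end{proof}

In this situation $f$ is minimal, so it is topologically conjugate to a rotation, and the range of the trace shows that its rotation number is $\pm\theta$. For Diophantine $\theta$ the conjugacy is smooth by~\cite{He,Yo}, and we get the following.

\begin{corollary}
If in addition $\theta$ is Diophantine, then $f$ is tempered and $\Sm(M,f)\cong\A_\theta$.
\end{corollary}

\bigskip

\section{Line bundles}

From now on we put
$$
M=\T\times S^2,\ \ \alpha=\theta/2,\ \ G=SL_3(\R).
$$
The group $G$ acts on $S^2\subset\R^3$ by $g\cdot y=gy/|gy|$. For $c\in C^\infty(\T;G)$ consider the diffeomorphism $f=f_c$ of $M$ defined by
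$$
f_c(x,y)=(x+\alpha,-c(x)\cdot y).
$$

Let $L$ be the pull-back to $M$ of the Hopf line bundle on $S^2$, with a Hermitian metric, and put $E=\C\oplus L$. Denote by $D$ the C$^*$-algebra of continuous sections of $\End E$ and by $e\in D$ the projection onto the first summand. Because of the minus sign, $f$ acts as $-1$ on $H^2(M;\Z)=\Z$. We can therefore choose a smooth unitary isomorphism $f^*L\cong\bar L$; nothing below depends on which one we take. It gives an isomorphism
$$
f^*E\otimes L\cong L\oplus\C\cong E,
$$
and hence an isomorphism $f^*\End E\cong\End E$. We thus obtain an automorphism $\beta$ of $D$ that preserves smooth sections and satisfies
$$
\beta(e)=1-e,\ \ \beta(h)=h\circ f\ \ \text{for}\ \ h\in C(M).
$$
Let $B=D\rtimes_\beta\Z$, with the canonical unitary $U$, and define
$$
A_c=eBe.
$$
The degree zero part of $A_c$ is $C(M)e$, which we identify with $C(M)$, and the degree one part is the space of sections of a line bundle. In other words, $A_c$ is the crossed product by $f_c$ twisted by a line bundle. Note that $V=eU^2$ is a unitary in $A_c$, and $VhV^*=h\circ f^2$.

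\begin{proposition}\label{piso}
If $f_c$ is minimal and uniquely ergodic, then $A_c\cong A_\theta$.
\end{proposition}

\begin{proof}
The function $z(x,y)=e^{2\pi ix}$ is a central unitary in $D$, and $UzU^*=e^{2\pi i\alpha}z$. Conjugations by the powers of $z$ form a dense subgroup of the dual action on $B$, so all closed ideals and all tracial states of $B$ are invariant under this action. It follows that $B$ is simple and has a unique tracial state, given by
$$
\tau_B\Big(\sum_ls_lU^l\Big)=\frac12\int_M\Tr s_0\,d\mu,
$$
where $\mu$ is the $f$-invariant probability measure. The algebra $B$ satisfies the UCT. Next, an irrational rotation has finite Rokhlin dimension, and its towers lie in $C^*(z)$, hence in the center of $D$. So $\beta$ has finite Rokhlin dimension, and $B$ has finite nuclear dimension~\cite[Sections~4 and~6]{HWZ}. All these properties pass to the full corner $A_c$, whose tracial state is $\tau=2\tau_B$.

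The group $K_0(D)\cong K^0(S^2)$ has basis $[e]$, $[1-e]$, and $K_1(D)$ has basis $[ze+1-e]$, $[e+z(1-e)]$. In both cases $\beta_*$ interchanges the basis elements. The Pimsner--Voiculescu sequence~\cite{PV} therefore gives $K_1(B)\cong\Z^2$ and an exact sequence
$$
0\to\Z[e]\to K_0(B)\to\Z[z]\to0.
$$
Let $q\in C^*(z,U)\cong A_\alpha$ be the Rieffel projection of trace $\alpha$~\cite{Ri}. By naturality of the sequence with respect to the inclusion $C^*(z)\subset D$, the class $[q]$ is mapped to $\pm[z]$. Hence $[e]$ and $[q]$ form a basis of $K_0(B)=K_0(A_c)$, and $\tau$ maps this group isomorphically onto $\Z+2\alpha\Z=\Z+\theta\Z$, with the class of the unit going to $1$.

Unital, simple, separable, infinite dimensional C$^*$-algebras of finite nuclear dimension that satisfy the UCT and have a unique trace are classified by $K_0$, the class of the unit, $K_1$ and the pairing of $K_0$ with the trace~\cite{GLN,EGLN,TWW}. Hence $A_c\cong A_\theta$.
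\end{proof}

Assume now that $f_c$ is tempered. Fix $C^r$-norms on the sections of $\End E$, increasing in $r$ and independent of $c$. Let $\B\subset B$ be the space of series $\sum_ls_lU^l$ for which the norms $\|\cdot\|_{(r)}$, defined as in~\eqref{enorm}, are finite. Our smooth algebra is
$$
\A_c=e\B e.
$$

To study it we embed $B$ into matrices over the untwisted crossed product. Equip $\End E$ with the Hilbert--Schmidt metric and realize it as a smooth Hermitian subbundle of $M\times\C^R$, with orthogonal projection $Q\in M_R(C^\infty(M))$. For $s\in D$ let $\lambda(s)\in QM_R(C(M))Q$ be the operator of left multiplication by $s$. We have $\beta(s)=W(s\circ f)$ for a partial isometry $W\in M_R(C^\infty(M))$ such that $WW^*=Q$ and $W^*W=Q\circ f$. Then
$$
\iota\colon B\to M_R(C(M)\rtimes_f\Z),\ \ \iota(s)=\lambda(s),\ \ \iota(U)=Wu,
$$
is a $*$-homomorphism. It is injective, being injective on $D$ and equivariant for the dual actions.

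We have $\iota(sU^l)=\lambda(s)W_lu^l$, where $W_lW_l^*=Q$ and, for $l\ne0$, $W_l$ is a product of $|l|$ contractions of the form $W\circ f^j$ or $W^*\circ f^j$ with $|j|\le|l|$. By the Leibniz rule the $C^r$-norms of $W_l$ grow polynomially. It follows that $\B=\iota^{-1}(M_R(\Sm(M,f)))$ and that $\iota$ is a topological embedding of $\B$. Therefore $\A_c$ is a dense nuclear Fr\'echet $*$-subalgebra of $A_c$ closed under holomorphic functional calculus. Note also that in the setting of Proposition~\ref{piso} the trace on $M_R(C(M)\rtimes_f\Z)$ defined by $\Tr$ and $\mu$ pulls back to $2\tau$ on $A_c$.

Finally, the Lebesgue measure class on $M$ defines the von Neumann algebra
$$
{\mathcal N}_c=e\big(L^\infty(M;\End E)\rtimes_\beta\Z\big)e.
$$
Measurable bundles are trivial, so ${\mathcal N}_c\cong L^\infty(M)\rtimes_f\Z$. The Jacobian of $y\mapsto g\cdot y$ is $|gy|^{-3}$. Hence the Maharam extension of $f_c$ is, in polar coordinates, the volume preserving map
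$$
T_c(x,v)=(x+\alpha,-c(x)v)\ \ \text{on}\ \ \T\times\R^3.
$$
If $T_c$ is ergodic, then the continuous core $L^\infty(\T\times\R^3)\rtimes\Z$ of ${\mathcal N}_c$ is a factor, so ${\mathcal N}_c$ is the injective factor of type III$_1$.

\bigskip

\section{Growth}

Let $\A$ be a dense Fr\'echet $*$-subalgebra of a unital C$^*$-algebra $A$ with a unique tracial state $\tau$. For a continuous seminorm $p$ on $\A$ and $n\in\N$ put
$$
\Omega_p(n)=\Big\{a_1\cdots a_k\ \Big|\ k\ge1,\ a_i\in\A,\ \|a_i\|\le1,\ \sum_ip(a_i)\le n\Big\},
$$
where $\|\cdot\|$ is the C$^*$-norm. Denote by $\gamma_p(n)\in\{0,1,\dots,\infty\}$ the least dimension of a closed subspace of $L^2(A,\tau)$ lying at distance $\le1/2$ from every element of $\Omega_p(n)$.

Suppose $\Phi\colon\A\to\A'$ is a $*$-isomorphism of two such algebras, both closed under holomorphic functional calculus. Then $\Phi$ preserves spectra, hence the C$^*$-norms and the traces, and it is continuous by the closed graph theorem. Consequently, for $m\in\N$,
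\begin{equation}\label{einv}
\text{if}\ \ p'\circ\Phi\le mp,\ \ \text{then}\ \ \gamma_p(n)\le\gamma_{p'}(mn)\ \ \text{for all}\ \ n.
\end{equation}

Upper bounds for $\gamma_p$ are provided by the next result.

\begin{proposition}\label{pupper}
Let $f$ be a tempered diffeomorphism of a closed connected Riemannian manifold $Y$ of dimension $d$, with an invariant probability measure $\mu$. Assume $\Lambda(n)\ge1$ are numbers such that
$$
\|df^l\|_\infty\le\Lambda(n)(1+|l|/n)\ \ \text{for all}\ \ l\in\Z,\ n\in\N.
$$
Then, given $R\in\N$ and $\eps>0$, there is $C$ with the following property. For every $n$, all products $a_1\cdots a_k$ of contractions $a_i\in M_R(\Sm(Y,f))$ with $\sum_i\|a_i\|_{(1)}\le n$ lie within $\eps$, in the $L^2$-norm defined by $\Tr$ and $\mu$, of one subspace of dimension at most $Cn^{d+1}\Lambda(n)^d$.
\end{proposition}

\begin{proof}
For $y\in Y$ consider the representation on $\ell^2(\Z;\C^R)$ given by
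$$
(\pi_y(a)\xi)(l)=\sum_ja_j(f^l(y))\xi(l+j)\ \ \text{for}\ \ a=\sum_ja_ju^j.
$$
Let $\xi_1,\dots,\xi_R$ be the standard basis vectors supported at $l=0$. Since $\mu$ is invariant, the map sending $a$ to the function $y\mapsto(\pi_y(a)\xi_\nu)_{\nu=1}^R$ is an isometry for the $L^2$-norms. A subspace of the target space can be projected onto the closure of the image, so it suffices to approximate these functions.

Let $N$ be the operator of multiplication by $l$, and $\nabla$ be the derivative in $y$ along a unit tangent vector. Using $1+|l-j|/n\le(1+|j|)(1+|l|/n)$, for rapidly decreasing $\xi$ we get
$$
\|[N,\pi_y(a)]\|\le\|a\|_{(1)},\qquad
\|(\nabla\pi_y(a))\xi\|\le\Lambda(n)\|a\|_{(1)}\|(1+|N|/n)\xi\|.
$$
Let $w=a_1\cdots a_k$ be as in the statement. By the first inequality, all the vectors $\xi=\pi_y(a_i\cdots a_k)\xi_\nu$ satisfy $\|N\xi\|\le n$, and hence $\|(1+|N|/n)\xi\|\le2$. The second inequality and the Leibniz rule then give
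$$
\|N\pi_y(w)\xi_\nu\|\le n,\qquad\|\nabla\pi_y(w)\xi_\nu\|\le2n\Lambda(n).
$$
Fix $t\ge1$ and partition $Y$ into $O((tn\Lambda(n))^d)$ Borel sets of diameter at most $(tn\Lambda(n))^{-1}$. The function $y\mapsto\pi_y(w)\xi_\nu$ is uniformly within $3/t$ of a function that is constant on each of these sets and takes values in the vectors supported on $|l|\le tn$. Taking $t\ge3\sqrt R/\eps$ we get the result.
\end{proof}

In particular, for the standard algebra $\A_\theta$ and $p=\|\cdot\|_{(1)}$ we have
\begin{equation}\label{estandard}
\gamma_p(n)\le Cn^2.
\end{equation}

\bigskip

\section{Generic cocycles}

For $c\in C^\infty(\T;G)$ define $c^{(l)}\in C^\infty(\T;G)$, $l\in\Z$, by $c^{(1)}=c$ and $c^{(l+j)}(x)=c^{(l)}(x+j\alpha)c^{(j)}(x)$. Then
$$
f_c^l(x,y)=(x+l\alpha,(-1)^lc^{(l)}(x)\cdot y).
$$
For $b\in C^\infty(\T;G)$ and $g\in G$ put
$$
c_{b,g}(x)=b(x+\alpha)gb(x)^{-1},\ \ \text{so that}\ \ c_{b,g}^{(l)}(x)=b(x+l\alpha)g^lb(x)^{-1}.
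$$
We write $\partial b$ for the coboundary $c_{b,1}$.

Consider the separable Fr\'echet space of sequences $(c_l)_{l\in\Z}$ in $C^\infty(\T;M_3(\R))$ such that $\|c_l\|_{C^r}=o(|l|^{1/2})$ for all $r$, with the norms $\sup_l(1+|l|)^{-1/2}\|c_l\|_{C^r}$. Identify $c$ with the sequence $(c^{(l)})_l$, and let $X$ be the closure of the set of coboundaries in this space. Thus $X$ is a Polish space of maps $c\in C^\infty(\T;G)$.

Since $|c^{(l)}(x)y|^{-1}\le\|c^{(-l)}\|_\infty$ for $y\in S^2$, the diffeomorphism $f_c$ is tempered for every $c\in X$. Moreover, it satisfies the assumption of Proposition~\ref{pupper} with $\Lambda(n)$ equal to a constant multiple of $\kappa_c(n)^2$, where
$$
\kappa_c(n)=\sup_{l\in\Z}(1+|l|/n)^{-1/2}\|c^{(l)}\|_{C^1}\ge1.
$$
Note that $\kappa_c(n)$ is continuous in $c$ for fixed $n$, and bounded in $n$ if $c$ is a coboundary. If $f_c$ is minimal and uniquely ergodic, we can apply Proposition~\ref{pupper} through the embedding $\iota$. For the seminorm $p=\|\iota(\cdot)\|_{(1)}$ on $\A_c$ this gives a constant $C$, depending on $c$, such that
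\begin{equation}\label{eupper}
\gamma_p(n)\le Cn^4\kappa_c(n)^6.
\end{equation}

All our perturbations are of the following kind. Let $\rho\colon\T\to G$ be a continuous homomorphism, and put $\rho_k(x)=\rho(kx)$ for $k\in\N$. Then
$$
\partial(b\rho_k)=c_{b,\rho(k\alpha)}.
$$
The $C^r$-norms of $c^{(l)}_{b,\rho(t)}$ are bounded uniformly in $l$ and $t$, so $c_{b,\rho(t)}$ depends continuously on $t$ in our topology. As $\alpha$ is irrational, we conclude that $c_{b,\rho(t)}\in X$ for all $t$, and that
\begin{equation}\label{epert}
\text{every neighbourhood of $c_{b,\rho(t)}$ contains $\partial(b\rho_k)$ for arbitrarily large $k$.}
\end{equation}
We also see that $X$ has no isolated points.

Put $H_b(x,y)=(x,b(x)\cdot y)$, and let $\mu_b$ be the image under $H_b$ of the normalized Lebesgue measure on $M$. This measure does not change when $b$ is multiplied on the right by an $SO(3)$-valued function.

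\begin{lemma}\label{lav}
Assume $O\subset X$ is open, $\partial b\in O$ and $\eps>0$.
\begin{enumerate}
\item[(i)] For any $h_1,\dots,h_s\in C(M)$ there is a nonempty open set $O'\subset O$ such that $|\mu(h_i)-\mu_b(h_i)|<\eps$ for all $i$, all $c\in O'$ and all $f_c$-invariant probability measures $\mu$.
\item[(ii)] For any $h\in C_c(\T\times\R^3)$ with zero integral there is a nonempty open set $O'\subset O$ such that $|\int h\varphi|\le\eps\|\varphi\|_\infty$ for all $c\in O'$ and all $T_c$-invariant $\varphi\in L^\infty(\T\times\R^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\E=C(S^2;\C^s)$ and $h=(h_1,\dots,h_s)$ in case (i), and $\E=L^1(\R^3)$ in case (ii). The group $G$ acts on $\E$ by composition, isometrically and strongly continuously. For a compact subgroup $K\subset G$ denote by $P_K$ the operator of averaging over $K$. For $b'\in C^\infty(\T;G)$ put
$$
I(b')=\int_\T h(x,\cdot)\circ b'(x)\,dx\in\E,
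$$
and let $\mathcal I$ be the closure of the set $\{I(b')\mid\partial b'\in O\}$.

The curves $x\mapsto(x,kx)$ become equidistributed in $\T^2$ as $k\to\infty$, so $I(b'\rho_k)\to P_{\rho(\T)}I(b')$. By~\eqref{epert}, the set $\mathcal I$ is therefore invariant under $P_{\rho(\T)}$ for every $\rho$. A conjugate $K$ of $SO(3)$ is generated by two circles $K_1$ and $K_2$. The contractions $(P_{K_1}P_{K_2})^j$ converge to $P_K$ on $K$-finite vectors, hence strongly. So $\mathcal I$ is invariant under $P_K$ as well.

In case (i) it follows that $\mathcal I$ contains $P_{SO(3)}I(b)$, which is the constant function $\mu_b(h)$.

In case (ii) we claim that $0\in\mathcal I$. Put $K=SO(3)$ and take $g\in G\setminus K$. Identify the radial functions in $L^1(\R^3)$ with $L^1(\R)$ by sending $\psi(|v|)$ to $e^{3t}\psi(e^t)$. Then the operator $\phi\mapsto P_K(\phi\circ g)$ becomes
$$
\psi\mapsto\int_{S^2}\psi(\,\cdot+\log|gy|)\,|gy|^{-3}dy,
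$$
where $dy$ is normalized. This is convolution with a probability measure, which is absolutely continuous because $|gy|$ is a nonconstant analytic function of $y$. The same applies to $g^{-1}$. Hence $P_KP_{gKg^{-1}}$ acts on radial functions as convolution with an absolutely continuous probability measure $\nu$. It is well-known that $\|\nu^{*j}*\psi\|_1\to0$ whenever $\psi\in L^1(\R)$ has zero integral: by density it is enough to consider $\psi$ with $\hat\psi$ supported on a compact subset of $\R\setminus\{0\}$, and there $|\hat\nu|<1$, so the spectral radius formula applies. Taking $\psi$ corresponding to $P_KI(b)$ we get the claim.

We can thus find $b'$ such that $\partial b'\in O$ and $I(b')$ is at distance less than $\eps$ from $\mu_b(h)$, respectively from $0$. For $c=\partial b'$ we have $H_{b'}^{-1}f_c^2H_{b'}(x,y)=(x+2\alpha,y)$. Hence in case (i) the averages
$$
\frac1n\sum_{j=0}^{n-1}h\circ f_c^{2j}
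$$
converge uniformly to the function $(x,y)\mapsto I(b')(b'(x)^{-1}\cdot y)$. For some $n$ the average is then uniformly closer than $\eps$ to $\mu_b(h)$. This remains true for all $c$ near $\partial b'$, and integrating with respect to $\mu$ we get (i). In case (ii) the averages of $h\circ T_c^{2j}$ converge to $I(b')(b'(x)^{-1}v)$ uniformly, with supports in a fixed compact set. So one of them has $L^1$-norm less than $\eps$. This again persists near $\partial b'$, and pairing with $\varphi$ we get (ii).
\end{proof}

\begin{corollary}\label{cgen}
There is a dense $G_\delta$ subset $X_0\subset X$ such that for all $c\in X_0$ the diffeomorphism $f_c$ is minimal and uniquely ergodic, and $T_c$ is ergodic.
\end{corollary}

\begin{proof}
Every nonempty open subset of $X$ contains a coboundary, so we can use Lemma~\ref{lav} and Baire's theorem. Applying (i) to a countable dense subset of $C(M)$ and $\eps=1/j$, we see that for generic $c$ all $f_c$-invariant probability measures coincide. Next, apply (i) to a countable family of nonzero functions $h\ge0$ such that every nonempty open set contains the support of one of them, with $\eps=\mu_b(h)>0$. We see that for generic $c$ every invariant measure has full support, so $f_c$ is minimal. Finally, by (ii), for generic $c$ every bounded $T_c$-invariant function annihilates a dense subset of the $L^1$-functions with zero integral, so it is constant.
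\end{proof}

For $c\in X_0$, write $\Omega^c_r$ and $\gamma^c_r$ for $\Omega_p$ and $\gamma_p$ defined by the norm $p=\|\cdot\|_{(r)}$ on $\A_c$. We now show that a small perturbation of $c$ can make $\gamma^c_r(n)/n^4$ arbitrarily large at some scale $n$.

\begin{proposition}\label{plower}
For any $r\in\N$, $\Delta>0$ and any nonempty open set $O\subset X$, there are $n\in\N$ and a nonempty open set $O'\subset O$ such that $\gamma^c_r(n)>\Delta n^4$ for all $c\in O'\cap X_0$.
\end{proposition}

\begin{proof}
Choose $b$ with $\partial b\in O$. Let $Z\subset M$ be the image under $H_b$ of the band $|y_3|\le1/2$, so $\mu_b(Z)=1/2$. Take functions $\omega,\eta\in C^\infty(M)$ of modulus $\le1$ such that on this band
$$
\omega\circ H_b=e^{2\pi iy_3},\qquad\eta\circ H_b=\frac{y_1+iy_2}{|y_1+iy_2|}.
$$
The height $y_3$ and the longitude are independent and uniformly distributed on the sphere. Hence the monomials in $z,\omega,\eta$ and their conjugates form an orthogonal system in $L^2(Z,\mu_b)$. Let $C_b$ be an integer that is at least $7$ times the largest of the norms $\|\cdot\|_{(r)}$ of $z,\omega,\eta,V,V^*$. It does not depend on $c$.

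Let $\rho(t)$ and $\sigma(t)$ be the rotations by the angle $2\pi t$ about the third and the first coordinate axis. By~\eqref{epert} there is $k>4\Delta C_b^4$ such that $\partial b'\in O$ for $b'=b\rho_k$. Then choose $l\ge2k$ so large that
$$
c_0=c_{b',\sigma(1/(4l))}\in O.
$$
As $\sigma(1/2)\rho(-t)=\rho(t)\sigma(1/2)$, we have
$$
H_b^{-1}f_{c_0}^{2l}H_b(x,y)=\big(x+2l\alpha,\ \rho(2kx+2kl\alpha)\sigma(1/2)y\big).
$$
Therefore $\eta\circ f_{c_0}^{2l}=e^{4\pi ikl\alpha}z^{2k}\bar\eta$ on $Z$.

For $c\in X$ consider the $2kl^3$ functions
$$
w^c_j=z^{j_1}\omega^{j_2}\eta^{j_3}(\eta\circ f_c^{2l})^{j_4},\qquad 0\le j_1<2k,\ \ 0\le j_2,j_3,j_4<l.
$$
On $Z$ the function $w_j^{c_0}$ equals, up to a phase factor, $z^{j_1+2kj_4}\omega^{j_2}\eta^{j_3-j_4}$. The exponents determine $j$, so these functions are mutually orthogonal in $L^2(Z,\mu_b)$, with squared norm $1/2$. Take a continuous function $0\le\chi\le1$ on $M$, and for a probability measure $\mu$ define the matrix
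$$
\Gamma(c,\mu)=\Big(\int_M\chi^2\,w^c_j\,\overline{w^c_{j'}}\,d\mu\Big)_{j,j'}.
$$
If $\chi$ is close enough to the characteristic function of $Z$ in $L^1(\mu_b)$, then $\|\Gamma(c_0,\mu_b)-\frac12\|<\frac1{24}$ in operator norm.

There is an open neighbourhood $O_1\subset O$ of $c_0$ such that $\|\Gamma(c,\mu)-\Gamma(c_0,\mu)\|<\frac1{24}$ for all $c\in O_1$ and all $\mu$. By~\eqref{epert} it contains $\partial b''$ for some $b''=b'\sigma_{k'}$, and $\mu_{b''}=\mu_b$. So Lemma~\ref{lav}(i) gives a nonempty open set $O'\subset O_1$ such that $\|\Gamma(c_0,\mu)-\Gamma(c_0,\mu_b)\|<\frac1{24}$ whenever $\mu$ is $f_c$-invariant for some $c\in O'$. Altogether, for $c\in O'\cap X_0$ and the $f_c$-invariant measure $\mu$ we get
$$
\tfrac38\le\Gamma(c,\mu)\le\tfrac58.
$$

Fix such a $c$ and put $n=C_bl$. For $0\le i<l$ the element
$$
w^c_jV^i=z^{j_1}\omega^{j_2}\eta^{j_3}V^l\eta^{j_4}V^{*l}V^i
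$$
is a product of at most $7l$ of the contractions $z,\omega,\eta,V,V^*$, so it lies in $\Omega^c_r(n)$. Assume a finite dimensional subspace $F\subset L^2(A_c,\tau)$ is within $1/2$ of every element of $\Omega_r^c(n)$. Then $\chi F$ is within $1/2$ of each of the $2kl^4$ vectors $\chi w^c_jV^i$. The Gram matrix of these vectors is the direct sum of $l$ copies of $\Gamma(c,\mu)$. Hence the projection of each of them onto $\chi F$ has squared norm at least $\frac38-\frac14=\frac18$. On the other hand, the Gram matrix has norm $\le1$, so these squared norms add up to at most $\dim\chi F$. Thus
$$
\dim F\ge\frac{kl^4}{4}=\frac{k}{4C_b^4}\,n^4>\Delta n^4.\qedhere
$$
\end{proof}

We are ready to prove our main result.

\begin{theorem}\label{tmain}
For every irrational $\theta\in(0,1)$ there is a Cantor set ${\mathcal C}\subset X$ such that
\begin{enumerate}
\item[(i)] for every $c\in\mathcal C$ the diffeomorphism $f_c$ of $\T\times S^2$ is tempered, minimal and uniquely ergodic, and $A_c\cong A_\theta$;
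\item[(ii)] for every $c\in\mathcal C$ the von Neumann algebra ${\mathcal N}_c$ is the injective factor of type \emph{III}$_1$;
\item[(iii)] the $*$-algebras $\A_c$, $c\in\mathcal C$, are pairwise nonisomorphic, and none of them is isomorphic to $\A_\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cgen} and Section~2, properties (i) and (ii) hold for all $c\in X_0$. For $m\in\N$, let ${\mathcal O}_m\subset X\times X$ be the union of all open rectangles $O_1\times O_2$ for which there is $n$ such that
\begin{equation}\label{esep}
\gamma^c_m(n)>m^5n^4\kappa_{c'}(mn)^6\ \ \text{for all}\ \ c\in O_1\cap X_0,\ c'\in O_2.
\end{equation}
This open set is dense. Indeed, given a nonempty open rectangle, choose a coboundary $c'$ in its second factor and a number $\kappa>\sup_n\kappa_{c'}(n)$. Apply Proposition~\ref{plower} to the first factor, with $r=m$ and $\Delta=m^5\kappa^6$. This gives $O_1$ and $n$, and as $O_2$ we take a neighbourhood of $c'$ on which the function $\kappa_{\bullet}(mn)$ is less than $\kappa$.

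Thus ${\mathcal R}=(X_0\times X_0)\cap\bigcap_m{\mathcal O}_m$ is comeager in $X\times X$. Since $X$ is a Polish space without isolated points, Mycielski's theorem~\cite[Theorem~19.1]{Kec} provides a Cantor set ${\mathcal C}\subset X$ such that $(c,c')\in\mathcal R$ for all distinct $c,c'\in\mathcal C$. In particular, ${\mathcal C}\subset X_0$.

Take $(c,c')\in\mathcal R$ and suppose $\Phi\colon\A_c\to\A_{c'}$ is a $*$-isomorphism. Let $p'$ be the seminorm on $\A_{c'}$ from~\eqref{eupper}. By continuity of $\Phi$, we have $p'\circ\Phi\le m\|\cdot\|_{(m)}$ for all sufficiently large $m$. For such $m$, by~\eqref{einv} and~\eqref{eupper},
$$
\gamma^c_m(n)\le Cm^4n^4\kappa_{c'}(mn)^6\ \ \text{for all}\ \ n,
$$
with $C$ independent of $m$. For $m>C$ this contradicts~\eqref{esep}. In the same way, an isomorphism $\A_c\cong\A_\theta$ would give $\gamma_m^c(n)\le Cm^2n^2$ by~\eqref{estandard}, again contradicting~\eqref{esep}.
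\end{proof}

We finish by observing that the noncompactness of $G$ was needed only for Lemma~\ref{lav}(ii), that is, for the type of ${\mathcal N}_c$. The remaining arguments work verbatim for $G=SO(3)$, in which case $f_c$ preserves the Lebesgue measure. So there are also exotic smooth structures that the von Neumann algebra does not detect.

\begin{corollary}
For every irrational $\theta\in(0,1)$ there are continuum many $c\in C^\infty(\T;SO(3))$ such that $A_c\cong A_\theta$, ${\mathcal N}_c$ is the hyperfinite \emph{II}$_1$ factor, and the $*$-algebras $\A_c$ are pairwise nonisomorphic and not isomorphic to $\A_\theta$.
\end{corollary}

\bigskip

\end{document}
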